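\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,times,fullpage,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\List}{\mathrm{List}}
\newcommand{\Roots}{\mathrm{Roots}}
\newcommand{\Span}{\mathcal{S}}

\title{A Short Proof of the Local Lemma\\ for Focused Stochastic Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Achlioptas and Iliopoulos gave a local condition under which every traceable focused
search algorithm quickly finds a flawless object. We prove their theorem in half a page,
with the same hypotheses and the same running time. The branching process of the earlier
proofs is replaced by a one-line recurrence, obtained by deleting one root of a witness
forest. For the walk that addresses flaws by fixed priority, the recurrence can be applied
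to the walk itself, so that a single induction suffices and no forest is ever constructed.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a finite set $\Omega$ of \emph{states} and subsets $f_1,\ldots,f_m$ of $\Omega$, called
\emph{flaws}. The flaws \emph{present} in a state $\sigma$ are those containing it, and
$U(\sigma)=\{i\in[m]:\sigma\in f_i\}$ is the set of their indices. We seek a state with
$U(\sigma)=\emptyset$. A \emph{focused} algorithm looks for one by repeatedly choosing a
present flaw and \emph{addressing} it, i.e., making a random move whose distribution depends
only on that flaw and the current state.

Moser and Tardos~\cite{MT} made the Lov\'asz Local Lemma constructive for product measures by
analyzing such an algorithm. Pegden~\cite{Pegden} extended their analysis to the cluster
expansion condition, and Harvey and Vondr\'ak~\cite{HV} extended the result to all measures
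admitting resampling oracles. Achlioptas and Iliopoulos~\cite{AI} then allowed arbitrary
transition probabilities. Their main result~\cite[Theorem~4]{AI} applies to every
\emph{traceable} algorithm, meaning one whose sequence of addressed flaws can be recorded in a
labeled forest.

The proof in~\cite{AI} first bounds the probability of each sequence of flaws. This takes three
cases, the general one requiring a weighted tree of predecessor states to be built and collapsed.
It then sums the bound over forests. For this it introduces a multitype branching process whose
offspring are drawn by rejection sampling, and computes the probability with which the process
generates each forest. The simplest proof of the theorem that we know of is in the journal
version, by Achlioptas, Iliopoulos and Kolmogorov~\cite{AIK}. It streamlines the first part
through a better definition of the charge of a flaw, and keeps the branching process.

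Our proof has no cases, no auxiliary random process, and no formula for the probability of a
forest. We observe that the hypothesis of the theorem says exactly this: the product of the
parameters $\psi_i$ over the roots of a forest is a potential that contracts when one root is
replaced by its children. Induction on the number of vertices then gives the exponential tail
directly.

\subsection{Earlier Work}

The proof consists of two inequalities, \eqref{eq:word} and~\eqref{eq:forest} below. The first
is not ours. It is the estimate of~\cite{AIK}, in the matrix form of Achlioptas, Iliopoulos and
Sinclair~\cite{AIS} and of Harris, Iliopoulos and Kolmogorov~\cite{HIK}. We include its one-line
proof.

The second has close relatives in other settings. Sums over witness structures have been bounded
by induction on height, or by removing an entire level at a time; see, e.g., Alon and
Spencer~\cite{AS}, Harris and Srinivasan~\cite{HS}, and~\cite{HIK}. Those arguments could also
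be adapted to the present theorem. They treat all sizes together, and a tail bound is extracted
from them by inflating the weights. Giotis et al.~\cite{GKPT} analyze resampling through
recurrences and their asymptotics, while Mishra and Tsintsilidas~\cite{MiT} replace the branching
process of~\cite{MT} by a finite family of incompatible cylinders. Exploring a forest one vertex
at a time is classical, and a potential like ours is used for cluster expansions in~\cite{SA}.

Removing a single vertex has two advantages here. The bound for forests with exactly $t$ vertices
is itself the induction hypothesis, so nothing has to be extracted afterwards. Moreover, one vertex
corresponds to one step of the walk. This is what lets us discard the forests altogether for the
basic Markov chain of~\cite{AI}.

\section{Statement of Results}\label{sec:results}

\subsection{Setup}

For each $i\in U(\sigma)$ we are given a probability distribution $\rho_i(\sigma,\cdot)$ on a set
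of \emph{actions} $A(i,\sigma)\subseteq\Omega$. We set $\rho_i(\sigma,\tau)=0$ if
$\sigma\notin f_i$ or $\tau\notin A(i,\sigma)$, so that $\rho_i$ is a nonnegative
$\Omega\times\Omega$ matrix. The walk draws $\sigma_1$ from a distribution $\theta$. As long as
$U(\sigma_k)\neq\emptyset$, it picks $w_k\in U(\sigma_k)$ on the basis of the trajectory so far
and draws $\sigma_{k+1}$ from $\rho_{w_k}(\sigma_k,\cdot)$. Let $T\le\infty$ be the number of
steps it takes. When $T\ge t$ we call $W_t=(w_1,\ldots,w_t)$ its \emph{witness sequence}, and we
write $\mathcal{W}_t$ for the set of such sequences that have positive probability.

The analysis uses an arbitrary probability measure $\mu>0$ on $\Omega$. We treat $\theta$ and
$\mu$ as row vectors, compare vectors entrywise, and put
$\xi=\max_{\sigma}\theta(\sigma)/\mu(\sigma)$. Given numbers $\{\psi_i\}$ and a set or list $R$
of indices, $\psi(R)$ is the product of $\psi_i$ over $R$, with multiplicity. Empty products and
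$0^0$ equal~$1$.

\subsection{Flaw Charges}

\begin{definition}
Numbers $\gamma_1,\ldots,\gamma_m\ge0$ are \emph{charges} if for every $i\in[m]$,
\begin{equation}\label{eq:charge}
\mu\rho_i\le\gamma_i\,\mu \enspace .
\end{equation}
\end{definition}

Both theorems below hold for any charges. The least possible ones are those of~\cite{AIK}.
In Section~\ref{sec:charging} we check that the numbers used in~\cite{AI} also qualify.

\subsection{A Simple Markov Chain}

Order the flaws arbitrarily and consider the walk that always addresses the greatest one present.
Let $\Gamma(i)$ be the set of flaws that addressing $f_i$ can cause, i.e., the union of
$U(\tau)\setminus(U(\sigma)\setminus\{i\})$ over all $\sigma\in f_i$ and $\tau\in A(i,\sigma)$.
Let $\Span(\theta)$ be the union of $U(\sigma)$ over the support of $\theta$.

\begin{theorem}[{\cite[Theorem 2]{AI}}]\label{thm:chain}
Suppose that $\psi_1,\ldots,\psi_m>0$ satisfy
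\[
\zeta:=\max_{i\in[m]}\ \frac{\gamma_i}{\psi_i}\sum_{S\subseteq\Gamma(i)}\psi(S)<1 \enspace ,
\]
and put $\delta=1-\zeta$ and $T_0=\log_2\xi+\log_2\sum_{S\subseteq\Span(\theta)}\psi(S)$. Then for
every $s\ge0$, this walk reaches a flawless state within $(T_0+s)/\delta$ steps with probability
at least $1-2^{-s}$.
\end{theorem}

\subsection{A General Theorem}

Let $\Roots\neq\emptyset$ and $\List(1),\ldots,\List(m)$ be families of subsets of $[m]$. Our trees
are rooted and unordered, have vertex labels in $[m]$, and are taken up to isomorphism. Call a tree
\emph{proper} if, for every $i$, the children of each vertex labeled $i$ have distinct labels that
form a member of $\List(i)$.

\begin{definition}\label{def:traceable}
A walk is \emph{traceable} if, for every $t\ge1$, there is an injection sending each
$w\in\mathcal{W}_t$ to a forest of proper trees such that:
\begin{enumerate}
\item The forest has $t$ vertices, whose labels are $w_1,\ldots,w_t$ in some order.
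\item The roots have distinct labels that form a member of $\Roots$.
\end{enumerate}
\end{definition}

\begin{theorem}[Main result; {\cite[Theorem 4]{AI}, \cite[Theorem 3]{AIK}}]\label{thm:main}
Suppose that the walk is traceable and that $\psi_1,\ldots,\psi_m>0$ satisfy
\begin{equation}\label{eq:condition}
\zeta:=\max_{i\in[m]}\ \frac{\gamma_i}{\psi_i}\sum_{S\in\List(i)}\psi(S)<1 \enspace .
\end{equation}
Put $\delta=1-\zeta$ and $T_0=\log_2\xi+\log_2\sum_{R\in\Roots}\psi(R)$. Then for every $t\ge1$,
\begin{equation}\label{eq:tail}
\Pr[T\ge t]\le 2^{T_0}\zeta^t \enspace .
\end{equation}
In particular, for every step budget $(T_0+s)/\delta\ge0$, a flawless state is reached within
that many steps with probability at least $1-2^{-s}$.
\end{theorem}

\begin{remark}
The requirement that the labels be the flaws addressed is left implicit in
\cite[Definition~4]{AI}. It is used in the proof given there, and the theorem is false without it.
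For example, let $\theta=\mu$ be uniform on $\{a,b\}$, let $f_1=\{a,b\}$ be addressed by switching
state, and let $f_2=\{a\}$ be addressed by sampling from $\mu$. Then $\gamma_1=1$ and
$\gamma_2=1/2$, and the walk that always addresses $f_1$ never stops. Yet its witness sequences
inject into paths labeled $2,\ldots,2$, and~\eqref{eq:condition} holds with $\Roots=\{\{2\}\}$,
$\List(1)=\{\emptyset\}$, $\List(2)=\{\emptyset,\{2\}\}$ and $\psi_1=\psi_2=2$.
\end{remark}

\section{Charging Flaws}\label{sec:charging}

Two formulas for $\gamma_i$ appear in~\cite{AI}. In the \emph{regenerative case}
$\gamma_i=\mu(f_i)$, and by assumption $\mu\rho_i=\mu(f_i)\,\mu$. This is~\eqref{eq:charge} with
equality. In the \emph{general case}
\[
\gamma_i=b_i\max_{\sigma\in f_i,\ \tau\in A(i,\sigma)}\rho_i(\sigma,\tau)\frac{\mu(\sigma)}{\mu(\tau)}
\enspace ,\qquad\text{where}\quad
b_i=\max_{\tau\in\Omega}|\{\sigma\in f_i:\tau\in A(i,\sigma)\}| \enspace .
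\]
The sum $(\mu\rho_i)(\tau)=\sum_\sigma\mu(\sigma)\rho_i(\sigma,\tau)$ then has at most $b_i$ nonzero
terms, each at most $\gamma_i\mu(\tau)/b_i$. So~\eqref{eq:charge} holds here too.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Define the \emph{weight} of a collection of trees to be the product of the charges of its vertex
labels. Let $w\in\mathcal{W}_t$ and let $\mathbf{1}$ be the all-ones column vector. A trajectory
with witness sequence $w$ has probability at most
$\theta(\sigma_1)\prod_{k=1}^t\rho_{w_k}(\sigma_k,\sigma_{k+1})$. Summing over the states, then using
$\theta\le\xi\mu$ once and~\eqref{eq:charge} $t$ times, we get
\begin{equation}\label{eq:word}
\Pr[W_t=w]\ \le\ \theta\rho_{w_1}\cdots\rho_{w_t}\mathbf{1}\ \le\ \xi\,\gamma_{w_1}\cdots\gamma_{w_t}
\enspace .
\end{equation}
The right-hand side is $\xi$ times the weight of the forest of $w$.

For a list $R=(r_1,\ldots,r_n)$ of labels, repetitions allowed, let $Z_t(R)$ be the total weight of
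all $n$-tuples of proper trees that have root labels $r_1,\ldots,r_n$ and $t$ vertices in all. A set
of labels is read as a list in increasing order. We show by induction on $t$ that for every $R$,
\begin{equation}\label{eq:forest}
Z_t(R)\le\zeta^t\psi(R) \enspace .
\end{equation}
If $t=0$ or $R$ is empty, then $Z_t(R)$ is $1$ when both hold and $0$ otherwise,
so~\eqref{eq:forest} is true. If not, write $R$ as a concatenation $iR'$. Delete the root of the
first tree and put its subtrees in its place, sorted by root label. Their root labels form some
$S\in\List(i)$, and given $S$ the operation can be undone. Hence, by induction
and~\eqref{eq:condition},
\[
Z_t(iR')\ =\ \gamma_i\sum_{S\in\List(i)}Z_{t-1}(SR')
\ \le\ \zeta^{t-1}\psi(R')\,\gamma_i\sum_{S\in\List(i)}\psi(S)
\ \le\ \zeta^{t}\psi(iR') \enspace .
\]

Distinct witness sequences have distinct forests, so~\eqref{eq:word} and~\eqref{eq:forest} give
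\[
\Pr[T\ge t]\ =\sum_{w\in\mathcal{W}_t}\Pr[W_t=w]\ \le\ \xi\sum_{R\in\Roots}Z_t(R)\ \le\ 2^{T_0}\zeta^t
\enspace ,
\]
which is~\eqref{eq:tail}. Finally, exceeding the budget means that
$T\ge t:=\lfloor(T_0+s)/\delta\rfloor+1$. Since $\zeta=1-\delta\le2^{-\delta}$, this has probability
at most $2^{T_0-\delta t}\le2^{-s}$. \qed

\section{Proof of Theorem~\ref{thm:chain}}\label{sec:chain}

This section is not needed for the main result. In~\cite{AI}, Theorem~\ref{thm:chain} is deduced
from Theorem~\ref{thm:main} by turning trajectories into Break Sequences, and those into Break
Forests. We keep only the first set of the Break Sequence, together with the observation
from~\cite{AI} that this set identifies the first flaw addressed. The two inequalities of
Section~\ref{sec:main} then merge into one.

The \emph{agenda} of a trajectory
$\sigma_1\xrightarrow{w_1}\cdots\xrightarrow{w_t}\sigma_{t+1}$ consists of the flaws that are present
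at the start and stay present until they are addressed. Formally, it is
\[
\{w_k:\ 1\le k\le t,\ \ w_k\in U(\sigma_1)\cap\cdots\cap U(\sigma_k)\} \enspace .
\]
Let $p_t(\sigma,S)$ be the probability that the walk started at $\sigma$ takes at least $t$ steps
and that its first $t$ steps have agenda $S$. Let $p_t(S)=\sum_\sigma\mu(\sigma)p_t(\sigma,S)$.

\begin{lemma}\label{lem:agenda}
For every $t\ge0$ and $S\subseteq[m]$, we have $p_t(S)\le\zeta^t\psi(S)$.
\end{lemma}

\begin{proof}
We use induction on $t$. The agenda is empty exactly when $t=0$, which settles the cases where
$t=0$ or $S=\emptyset$. Otherwise, let $i$ be the greatest flaw in $S$ and let $S^-=S\setminus\{i\}$.
Consider a $t$-step trajectory of the walk with agenda $S$. Since $w_1\in S\subseteq U(\sigma_1)$
and $w_1$ is the greatest flaw in $U(\sigma_1)$, we have $w_1=i$.

Let $S'$ be the agenda of the trajectory that remains after deleting the first step. A flaw
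$j\neq i$ lies in $S$ if and only if it lies in both $U(\sigma_1)$ and $S'$. So $S^-\subseteq S'$,
and every member of $B=S'\setminus S^-$ is present in $\sigma_2$ and is either equal to $i$ or
absent from $\sigma_1$. Thus $B\subseteq\Gamma(i)\setminus S^-$, and by the Markov property,
\[
p_t(\sigma,S)\le\sum_{\tau\in\Omega}\rho_i(\sigma,\tau)
\sum_{B\subseteq\Gamma(i)\setminus S^-}p_{t-1}(\tau,S^-\cup B) \enspace .
\]
Averaging over $\sigma$ according to $\mu$, and using~\eqref{eq:charge}, induction, and the
definition of $\zeta$, we obtain
\[
p_t(S)\ \le\ \gamma_i\sum_{B\subseteq\Gamma(i)\setminus S^-}p_{t-1}(S^-\cup B)
\ \le\ \zeta^{t-1}\psi(S^-)\,\gamma_i\sum_{B\subseteq\Gamma(i)}\psi(B)
\ \le\ \zeta^t\psi(S) \enspace . \qedhere
\]
\end{proof}

When $\sigma_1$ is drawn from $\theta\le\xi\mu$, the agenda is a subset of $\Span(\theta)$.
Lemma~\ref{lem:agenda} therefore gives
$\Pr[T\ge t]\le\xi\sum_{S\subseteq\Span(\theta)}p_t(S)\le2^{T_0}\zeta^t$, and the theorem follows
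as at the end of Section~\ref{sec:main}. \qed

\end{document}
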